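\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Fc}{\mathcal F}
\newcommand{\inv}{^{-1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\orb}{orb}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\EL}{EL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\sr}{sr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmi}{Theorem}
\renewcommand{\thethmi}{\Alph{thmi}}
\newtheorem{cori}[thmi]{Corollary}
\newtheorem*{claim}{Claim}
\newenvironment{cproof}{\begin{proof}[Proof of the claim]}{\end{proof}}

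\title{Amenable transitive actions and subgroups of finite index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Amenable action, co-amenable subgroup, finite index subgroup, property (T), elementary linear group, subdirect product}

\begin{document}

\begin{abstract}
We construct a finitely presented linear group which has a faithful transitive amenable action, while one of its subgroups of index two has none. Thus the class $\Ac$ of Glasner and Monod is not closed under passing to finite index subgroups, which settles a question recorded by Anantharaman-Delaroche. We also determine exactly how membership in $\Ac$ can vary among the overgroups of a finite index normal subgroup.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An action of a group $\Gamma$ on a set $X$ is \textbf{amenable} if it preserves a mean, that is, a finitely additive probability measure defined on all subsets of $X$. Every group acts amenably on a point, and Greenleaf \cite{Gre} asked what an amenable action says about the group once such degenerate cases are excluded. This led Glasner and Monod \cite{GM} to study the \textbf{class $\Ac$} of countably infinite groups having an action which is at the same time faithful, transitive and amenable.

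If a finite index subgroup of $\Gamma$ belongs to $\Ac$, then so does $\Gamma$, as one sees by inducing the action. The converse is less clear, because the restriction of a transitive action can split into several orbits, none of which is faithful. Whether $\Ac$ is closed under passing to finite index subgroups is recorded as an open question by Anantharaman-Delaroche \cite[Section 5]{AD}. We answer it in this paper.

\subsection{Some groups in the class $\Ac$}

Countably infinite amenable groups obviously belong to $\Ac$. Van Douwen \cite{vD} proved that finitely generated non-abelian free groups do too, and Glasner and Monod \cite{GM} determined which free products lie in $\Ac$. More examples were found by Grigorchuk and Nekrashevych \cite{GN}, and, among groups acting on trees, by Moon \cite{Moo}, Fima \cite{Fim}, and Azuelos and Gaboriau \cite{AG}. The class is stable under direct products, direct factors and free products, and every countable group embeds into one of its members \cite{GM}.

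Our main result shows that it is nevertheless not invariant under commensurability, even among finitely presented residually finite groups.

\begin{thmi}\label{thmA}
There is a finitely presented subgroup of $\GL_{378}(\R)$ which belongs to $\Ac$ and has a subgroup of index two which does not belong to $\Ac$.
\end{thmi}

\subsection{Counting amenable orbits}

Let the \textbf{orbit number} $\orb(\Gamma)$ of a countably infinite group be the least number of orbits of a faithful $\Gamma$-action all of whose orbits are amenable. We put $\orb(\Gamma)=\infty$ if there is no such action with finitely many orbits. Thus $\Gamma\in\Ac$ if and only if $\orb(\Gamma)=1$. It is easy to see (Lemma \ref{lem: orb}) that a finite index subgroup $\Lambda$ of a group $\Gamma\in\Ac$ satisfies
\begin{equation}\label{eq: index}
\orb(\Lambda)\leq[\Gamma:\Lambda].
\end{equation}

Theorem \ref{thmA} comes from the case $d=2$ of the next result. When a group $F$ acts on a finite set $\Omega$, we write $H\wr_\Omega F=H^\Omega\rtimes F$ for the permutational wreath product. By a \textbf{linear group} we mean a subgroup of $\GL_m(\R)$ for some $m$.

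\begin{thmi}\label{thmB}
For every integer $d\geq 2$, there is a finitely presented linear group $H$ with $\orb(H)=d$. For any finite group $F$ acting on a non-empty finite set $\Omega$, the following are then equivalent:
\begin{enumerate}[label=(\arabic*)]
\item $H\wr_\Omega F$ belongs to $\Ac$;
\item every $F$-orbit in $\Omega$ has at least $d$ points.
\end{enumerate}
\end{thmi}

Taking $F=\Omega=\Z/d\Z$ and $\Lambda=H^d$, one finds that equality can hold in \eqref{eq: index} for every value of the index. Another consequence is that, apart from conjugation, the passage to overgroups is the only constraint on membership in $\Ac$ above a finite index normal subgroup.

\begin{cori}\label{corC}
Let $\Fc$ be a set of subgroups of a finite group $F$. The following are equivalent:
\begin{enumerate}[label=(\arabic*)]
\item $\Fc$ is closed under conjugation and under passing to overgroups;
\item there are a finitely presented linear group $\Gamma$ and an epimorphism $\pi\colon\Gamma\to F$ such that $\Fc=\{E\leq F : \pi\inv(E)\in\Ac\}$.
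\end{enumerate}
\end{cori}

\subsection{Comparison with former results}

Glasner and Monod \cite{GM} showed that $\Ac$ does not pass to normal subgroups with infinite cyclic quotient. Their example, based on an observation of Monod and Popa \cite{MP}, is a wreath product $Q\wr\Z$ with $Q\notin\Ac$, and it depends on the index being infinite.

For finite index, the earlier results known to us are positive. Moon \cite{Moo} proved that the cyclic amalgams of free groups considered there have all their finite index subgroups in $\Ac$. Anantharaman-Delaroche \cite{AD} proved that the smaller class obtained by asking the action to preserve a locally finite metric is closed under passing to finite index subgroups.

There are two standard ways of showing that a group lies outside $\Ac$, both found in \cite{GM}. The first is to prove that each of its amenable actions has a finite orbit, as happens under Kazhdan's property (T). The second is to exhibit a normal subgroup of infinite exponent with relative property (T). Both arguments actually give $\orb=\infty$, so by \eqref{eq: index} neither applies to a finite index subgroup of a group in $\Ac$.

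\subsection{About the proofs}

We describe the case $d=2$. Let $B=\langle P,t\rangle$ be an ascending HNN extension of a Kazhdan group $P$, with $tPt\inv\leq P$, and let $\chi\colon B\to\Z$ be the exponent sum of $t$. The action on $B/P$ is amenable \cite{MP}, because the points $t^{-k}P$ have larger and larger stabilizers. We arrange that this action is faithful, and also that it is impossible to do the same thing in the opposite direction: a faithful transitive action has no such sequence of points $g_k\inv o$ with $\chi(g_k)\leq0$. We then put
\[
H=\{(g_1,g_2,g_3)\in B^3:\ \chi(g_1)+\chi(g_2)+\chi(g_3)=0\}.
\]
Inside $H$, any two coordinates can move in the positive direction, but all three cannot. Hence two amenable orbits are needed to get a faithful action, and two are enough. Using three factors makes $H$ finitely presented, as in Stallings' example \cite{Sta}.

The main difficulty is to find $B$. Property (T) only shows that a point stabilizer contains finite index subgroups of certain abelian groups $x^{-k}C$, $k\geq0$, where $C$ is a $\Z[x]$-module and $t$ acts as multiplication by $x$. It gives no bound on these indices. To get around this, we choose $C$ with $\bigcap_kx^kC=0$, and with elements $c\neq0$, $e_m$, $f_m$ such that
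\[
c=m\,e_m+x^mf_m\qquad\text{for all }m\geq 1.
\]
Then $x^{-k}c$ is divisible by every integer in $x^{-k}C/C$, so that for these elements only the index at $k=0$ matters.

We realize $C$ as a corner of a finitely presented triangular ring, and take for $P$ an elementary linear group over this ring. The shape of $B$ is modelled on the groups of Abels \cite{Abe} and on their Kazhdan variants due to Cornulier \cite{Cor}. The idea of encoding a recurrence with non-constant coefficients in finitely many relations is familiar from the use of linear differential equations in word problems; see \cite{KS}.

\subsection{Organization of the paper}

Section \ref{sec: prelim} collects the results which we quote, and relates wreath products to the orbit number. The ring is built in Section \ref{sec: ring} and the group $B$ in Section \ref{sec: B}. In Section \ref{sec: H} we study the amenable actions of $H$ and prove the three statements above.

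\section{Preliminaries}\label{sec: prelim}

Groups act on the left, and rings are associative with unit.

\subsection{Amenable actions}

A subgroup $L\leq\Gamma$ is \textbf{co-amenable} if $\Gamma\curvearrowright\Gamma/L$ is amenable. The kernel of this action is the \textbf{core} of $L$, the largest normal subgroup of $\Gamma$ contained in $L$. The following facts are standard; see \cite[Sections 2 and 4]{GM}.

\begin{lemma}\label{lem: standard}
Let $X$ be a $\Gamma$-set.
\begin{enumerate}[label=(\arabic*)]
\item If a normal subgroup with amenable quotient preserves a mean on $X$, then so does $\Gamma$.
\item If $\Gamma\curvearrowright X$ and $\Gamma'\curvearrowright X'$ are amenable, then so is $\Gamma\times\Gamma'\curvearrowright X\times X'$.
\item If $\Gamma$ has property (T) and $\Gamma\curvearrowright X$ is amenable, then $\Gamma$ has a finite orbit in $X$.
\end{enumerate}
\end{lemma}

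\subsection{The orbit number}

The second part of the next lemma is proved by the argument which Glasner and Monod use for direct factors.

\begin{lemma}\label{lem: orb}
Let $\Lambda$ be a countably infinite group.
\begin{enumerate}[label=(\arabic*)]
\item If $\Lambda$ has finite index in a group $\Gamma\in\Ac$, then $\orb(\Lambda)\leq[\Gamma:\Lambda]$.
\item For every countable group $\Lambda'$, we have $\orb(\Lambda)\leq\orb(\Lambda\times\Lambda')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $X$ be a faithful transitive $\Gamma$-set with an invariant mean $\mu$. There are at most $[\Gamma:\Lambda]$ orbits of $\Lambda$ in $X$. If $Y$ is one of them, finitely many translates of $Y$ cover $X$, so $\mu(Y)>0$. Restricting $\mu$ to $Y$ and normalizing, we get a $\Lambda$-invariant mean on $Y$.

(2) Let $X$ be a transitive amenable $(\Lambda\times\Lambda')$-set and let $Y$ be a $\Lambda$-orbit in $X$. Every $\Lambda$-orbit is a $\Lambda'$-translate of $Y$, hence is isomorphic to $Y$ as a $\Lambda$-set. So $\Lambda$ has the same kernel on $X$ and on $Y$, and there is a $\Lambda$-equivariant map $X\to Y$, along which we can push the invariant mean. It remains to apply this to each orbit of a faithful $(\Lambda\times\Lambda')$-action with amenable orbits.
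\end{proof}

\begin{proposition}\label{prop: wreath}
Let $H$ be a countably infinite group, and let a finite group $F$ act on a non-empty finite set $\Omega$. Then $H\wr_\Omega F\in\Ac$ if and only if every $F$-orbit in $\Omega$ has at least $\orb(H)$ points.
\end{proposition}

\begin{proof}
Write $\Gamma=H\wr_\Omega F$. Suppose that $\Gamma\in\Ac$, and let $\omega\in\Omega$ have stabilizer $F_\omega$. The subgroup $H^\Omega\rtimes F_\omega$ has index $|F\omega|$ in $\Gamma$, and the copy of $H$ at $\omega$ is a direct factor of it. Lemma \ref{lem: orb} gives $\orb(H)\leq|F\omega|$.

Conversely, suppose that all orbits have at least $d=\orb(H)$ points. Let $L_1,\dots,L_d$ be co-amenable subgroups of $H$ whose cores intersect trivially. Choose a map $\kappa\colon\Omega\to\{1,\dots,d\}$ which is surjective on each orbit, and let $L=\prod_{\omega}L_{\kappa(\omega)}\leq H^\Omega$. By Lemma \ref{lem: standard}, $L$ is co-amenable in $H^\Omega$, and then in $\Gamma$. Let $(h_\omega)$ belong to the core of $L$ in $\Gamma$. Conjugating by $H^\Omega$ and by $F$, we see that $h_\omega$ lies in the core of $L_{\kappa(f\omega)}$ in $H$ for every $f\in F$. Hence $h_\omega=1$ for every $\omega$, and $\Gamma\in\Ac$.
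\end{proof}

\subsection{Elementary linear groups}

For a ring $T$ and $n\geq 3$, let $\EL_n(T)\leq\GL_n(T)$ be generated by the matrices $1+\lambda E_{ik}$ with $\lambda\in T$ and $i\neq k$. It is the quotient of the Steinberg group $\St_n(T)$ by a subgroup denoted $K_2(n,T)$. We write $\sr(T)$ for the stable rank of $T$.

\begin{theorem}\label{thm: quoted}
Let $T$ be a ring.
\begin{enumerate}[label=(\arabic*)]
\item \textup{(Ershov and Jaikin-Zapirain \cite{EJ})} If $T$ is finitely generated and $n\geq3$, then $\EL_n(T)$ has property (T).
\item \textup{(Krsti\'c and McCool \cite[Theorem 3]{KM})} If $T$ is finitely presented and $n\geq4$, then $\St_n(T)$ is finitely presented.
\item \textup{(van der Kallen \cite{vdK}, Suslin and Tulenbaev \cite{ST})} If $n\geq\sr(T)+2$, then the natural map $K_2(n,T)\to K_2(T)$ is an isomorphism.
\item \textup{(Dennis and Geller \cite{DG})} If $T=\left(\begin{smallmatrix}T_1&M\\0&T_2\end{smallmatrix}\right)$ for some $(T_1,T_2)$-bimodule $M$, then $K_2(T)\cong K_2(T_1)\oplus K_2(T_2)$.
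\end{enumerate}
\end{theorem}

Call $T$ \textbf{triangular} with respect to an ordered finite family of orthogonal idempotents $(\eps_\alpha)$ with sum $1$ if $\eps_\alpha T\eps_\beta=0$ whenever $\alpha>\beta$. The rings $\eps_\alpha T\eps_\alpha$ are then its \textbf{diagonal rings}.

\begin{lemma}\label{lem: EL fp}
Let $T$ be a finitely presented triangular ring. Suppose that each diagonal ring is obtained from a polynomial ring over $\Z$ in at most $l$ variables by inverting some of the variables. Then $\EL_n(T)$ is finitely presented for all $n\geq l+4$.
\end{lemma}

\begin{proof}
The quotient of $T$ by the nilpotent ideal $\bigoplus_{\alpha<\beta}\eps_\alpha T\eps_\beta$ is the product of the diagonal rings, a commutative Noetherian ring of Krull dimension at most $l+1$. Such a ring has stable rank at most $l+2$, and factoring out a nilpotent ideal does not change the stable rank \cite[Chapter V]{Bas}. By items (3) and (4) of Theorem \ref{thm: quoted}, $K_2(n,T)$ is the direct sum of the groups $K_2(\eps_\alpha T\eps_\alpha)$.

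For a regular Noetherian ring $D$ one has $K_i(D[x])\cong K_i(D)$ and $K_i(D[x^{\pm1}])\cong K_i(D)\oplus K_{i-1}(D)$, where $K_{-1}(D)=0$ \cite{Qui}. Since $K_0(\Z)=\Z$ and $K_1(\Z)\cong K_2(\Z)\cong\Z/2\Z$ \cite{Mil}, it follows that $K_2(n,T)$ is finitely generated. We conclude with item (2) of Theorem \ref{thm: quoted}.
\end{proof}

\subsection{Subdirect products}

We need the following special case of a theorem of Bridson, Howie, Miller and Short.

\begin{theorem}[{\cite[Theorem A]{BHMS}}]\label{thm: VSP}
Let $G_1,\dots,G_\ell$ be finitely presented groups, with $\ell\geq2$. A subgroup of $G_1\times\dots\times G_\ell$ which projects onto $G_i\times G_{i'}$ for all $i\neq i'$ is finitely presented.
\end{theorem}

\section{A triangular ring}\label{sec: ring}

Throughout this section and the next one, we fix an integer $r\geq1$. Theorem \ref{thmA} and Corollary \ref{corC} only require $r=1$. We set
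\[
O=\Z[x_1,\dots,x_r],\qquad \xi=x_1\cdots x_r,\qquad \xi_j=\xi/x_j,\qquad O_j=O[\xi_j\inv],\qquad\tilde O=O[\xi\inv].
\]
Thus all the variables except $x_j$ are invertible in $O_j$, and $\tilde O=\bigcup_{k\geq0}x_j^{-k}O_j$.

\subsection{Generators and relations}

Consider the quiver with ordered vertex set
\[
0<1'<1''<\dots<r'<r''<\infty
\]
which has, for each $j\in\{1,\dots,r\}$, the five arrows
\[
0\xrightarrow{\ a_j\ }j'\xrightarrow{\ p_j,\ q_j,\ s_j\ }j''\xrightarrow{\ b_j\ }\infty,
\]
two loops $y_j,v_j$ at $j'$, and two loops $z_j,w_j$ at $j''$. Paths are composed from left to right, and $\eps_\alpha$ is the trivial path at the vertex $\alpha$. Let $S$ be the quotient of the path algebra over $O$ by the following relations, for $1\leq j\leq r$:
\begin{gather}
\xi_jv_j=\eps_{j'},\qquad\xi_jw_j=\eps_{j''},\label{R1}\\
y_jp_j=x_jp_jz_j,\qquad y_jq_j=q_jz_j,\qquad y_js_j=(q_j+s_j)z_j,\label{R2}\\
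a_js_j=0,\qquad y_j(p_j+s_j)b_j=(p_j+s_j)b_j,\qquad a_jp_jb_j=a_1p_1b_1.\label{R3}
\end{gather}
The ring $S$ is finitely presented and triangular. We write $S_{\alpha\beta}=\eps_\alpha S\eps_\beta$, and we name some elements of the corner $S_{0\infty}$:
\[
c=a_1p_1b_1,\qquad e_{j,m}=a_jq_jz_j^mb_j,\qquad f_{j,m}=a_jp_jz_j^mb_j\qquad(m\geq0).
\]

An induction based on \eqref{R2} gives, for all $m\geq0$,
\begin{equation}\label{eq: ym}
y_j^mp_j=x_j^mp_jz_j^m,\qquad y_j^mq_j=q_jz_j^m,\qquad y_j^ms_j=(mq_j+s_j)z_j^m.
\end{equation}
Since $y_j^m$ fixes $(p_j+s_j)b_j$, we deduce that
\begin{equation}\label{eq: column}
(p_j+s_j)b_j=x_j^m\,p_jz_j^mb_j+m\,q_jz_j^mb_j+s_jz_j^mb_j.
\end{equation}
Multiplying on the left by $a_j$ and using \eqref{R3}, we get the identity for which $S$ was designed:
\begin{equation}\label{eq: key}
c=m\,e_{j,m}+x_j^mf_{j,m}\qquad\text{for all $j$ and all }m\geq0.
\end{equation}

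\subsection{A matrix representation}

Let $\K_0=\Q(x_1,\dots,x_r)$ and $\K=\K_0(u_1,\dots,u_r)$, where the $u_j$ are new indeterminates. Put $\nu=7r+2$. We cut $\nu\times\nu$ matrices into blocks indexed by the vertices, of size $1$ for $0$ and $\infty$, of size $3$ for each $j'$ and of size $4$ for each $j''$.

We define a morphism of $O$-algebras $\rho\colon S\to M_\nu(\K)$. It sends $\eps_\alpha$ to the projection onto the block $\alpha$, and an arrow from $\alpha$ to $\beta$ to a matrix supported in the block $(\alpha,\beta)$. The loops $v_j$ and $w_j$ go to $\xi_j\inv I_3$ and $\xi_j\inv I_4$. For the other arrows we omit the index $j$, also from $x_j$ and $u_j$, and we denote by $\delta_1,\delta_2,\delta_3$ the standard column vectors of $\K^3$:
\begin{gather*}
a\mapsto\begin{pmatrix}u&0&1\end{pmatrix},\qquad
y\mapsto Y=\begin{pmatrix}u&u&0\\0&u&0\\0&0&1\end{pmatrix},\qquad
z\mapsto\begin{pmatrix}x\inv Y&0\\0&u\end{pmatrix},\qquad
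b\mapsto\begin{pmatrix}\delta_3-\delta_2\\1\end{pmatrix},\\[1mm]
p\mapsto(I_3\mid0),\qquad q\mapsto(0\mid\delta_1),\qquad s\mapsto(0\mid\delta_2).
\end{gather*}
The relations \eqref{R1} clearly hold. The relations \eqref{R2} hold because $Y\delta_1=u\delta_1$ and $Y\delta_2=u(\delta_1+\delta_2)$. Finally $as\mapsto0$, $(p+s)b\mapsto\delta_3=Y\delta_3$ and $apb\mapsto1$, which gives \eqref{R3}. So $\rho$ is well defined.

We have $ay^m\mapsto(u^{m+1},\,mu^{m+1},\,1)$. In the block $(0,\infty)$ this gives
\begin{equation}\label{eq: corner}
c\mapsto1,\qquad e_{j,m}\mapsto u_j^{m+1},\qquad f_{j,m}\mapsto x_j^{-m}(1-mu_j^{m+1}).
\end{equation}

\begin{lemma}\label{lem: kernel}
The diagonal rings of $S$ are $S_{00}\cong S_{\infty\infty}\cong O$ and the polynomial rings $S_{j'j'}=O_j[y_j]$ and $S_{j''j''}=O_j[z_j]$. The kernel of $\rho$ is contained in $S_{0\infty}$, and each of its elements is annihilated by a power of $\xi$.
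\end{lemma}

\begin{proof}
Clearly $S_{00}=O\eps_0$ and $S_{\infty\infty}=O\eps_\infty$, and $\rho$ is injective on both. Apart from these and $S_{0\infty}$, the only non-zero components $S_{\alpha\beta}$ are those listed in the table below.

By \eqref{R1}, $\xi_j$ acts bijectively on each component in the table, which is therefore an $O_j$-module. Moreover, inserting a loop $v_j$ or $w_j$ in a path of such a component multiplies it by $\xi_j\inv$. Using \eqref{eq: ym}, the relation $a_js_j=0$ and \eqref{eq: column}, we see that each component is spanned over $O_j$ by the elements in the second column, where $m$ ranges over $\N=\{0,1,\dots\}$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
\text{component}&\text{spanning family}&\text{images under }\rho\\\hline
S_{j'j'}&y^m&Y^m\\
S_{j''j''}&z^m&\operatorname{diag}(x^{-m}Y^m,u^m)\\
S_{0j'}&ay^m&(u^{m+1},mu^{m+1},1)\\
S_{j''\infty}&z^mb&(*,*,*,u^m)^{\mathsf T}\\
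S_{j'j''}&pz^m,\ \ qz^m,\ \ sz^m&(x^{-m}Y^m\mid0),\ \ (0\mid u^m\delta_1),\ \ (0\mid u^m\delta_2)\\
S_{0j''}&apz^m,\ \ aqz^m&x^{-m}(u^{m+1},mu^{m+1},1,0),\ \ (0,0,0,u^{m+1})\\
S_{j'\infty}&pz^mb,\ \ qz^mb,\ \ (p+s)b&x^{-m}(-mu^m,-u^m,1)^{\mathsf T},\ \ u^m\delta_1,\ \ \delta_3
\end{array}
\]
In each row the images are linearly independent over $\K_0$, because the powers of $u$ are. (In the last row, examine the second coordinate, then the first, then the third.) Hence $\rho$ is injective on all these components, and the diagonal rings are as stated. Since distinct components go to distinct blocks, $\ker\rho\subseteq S_{0\infty}$.

By \eqref{R1}, \eqref{eq: ym} and the relation $a_js_j=0$, multiplying an element of $S_{0\infty}$ by a large power of $\xi$ brings it into the $O$-span of the $e_{j,m}$ and $f_{j,m}$. By \eqref{eq: key}, a further power of $\xi$ brings it into the $O$-span of $c$ and the $e_{j,m}$. On the latter span $\rho$ is injective, by \eqref{eq: corner}.
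\end{proof}

\subsection{The first row}

Let $R=\rho(S)$. From now on, the letters $\eps_\alpha,a_j,\dots,c,e_{j,m},f_{j,m}$ also denote the corresponding matrices. In particular, $c$ is the matrix unit in position $(0,\infty)$. We have $R=R'\oplus J$, where
\[
R'=O\eps_0\oplus(1-\eps_0)R(1-\eps_0)\qquad\text{and}\qquad J=\eps_0R(1-\eps_0).
\]
Here $R'$ is a subring and $J$ is an ideal with $J^2=0$.

Let $C_j\subseteq\K c$ be the $O_j$-module spanned by the $e_{j,m}$ and $f_{j,m}$ for $m\geq0$. It contains $c=f_{j,0}$. It is contained in $J$, since $\xi_j^{-k}a_j=a_jv_j^k$ belongs to $R$. Moreover $\eps_0R\eps_\infty=C_1+\dots+C_r$, by \eqref{eq: ym} and the relation $a_js_j=0$.

\begin{proposition}\label{prop: row}
The following hold.
\begin{enumerate}[label=(\arabic*)]
\item $\bigcap_{k\geq0}\xi^kJ=0$.
\item $J$ spans the $\K$-vector space $\eps_0M_\nu(\K)(1-\eps_0)$.
\item For all $j$, all $k\geq0$ and all $m\geq1$, we have $x_j^{-k}O_j\,c\subseteq C_j+m\,x_j^{-k}C_j$.
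\end{enumerate}
\end{proposition}

\begin{proof}
(1) By the table above and \eqref{eq: corner}, the family
\[
a_jy_j^m,\quad a_jp_jz_j^m,\quad a_jq_jz_j^m\quad(m\geq0),\qquad c,\qquad e_{j,0},\qquad f_{j,m}\quad(m\geq1),
\]
where $1\leq j\leq r$, is linearly independent over $\K_0$. For $m\geq1$ we have $e_{j,m}=(c-x_j^mf_{j,m})/m$. So every element of $J$ is a linear combination of this family with coefficients in the $\Q$-span of $O_1\cup\dots\cup O_r$. Such a coefficient is a Laurent polynomial in which no monomial has all its $r$ exponents negative. If $\lambda\in J$ is non-zero and $k$ is large, then some coefficient of $\xi^{-k}\lambda$ violates this condition, so $\lambda\notin\xi^kJ$.

(2) The three row vectors $a_j$, $a_jy_j$, $a_jy_j^2$ have determinant $u_j^3(1-u_j)^2\neq0$, so they span the block $(0,j')$. Their products with $p_j$, together with $a_jq_j$, span the block $(0,j'')$. Finally $c$ spans the block $(0,\infty)$.

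(3) Let $l\geq k$ be a multiple of $m$. By \eqref{eq: key},
\[
x_j^{-k}c=x_j^{l-k}f_{j,l}+l\,x_j^{-k}e_{j,l}\in C_j+m\,x_j^{-k}C_j,
\]
and the right-hand side is an $O_j$-module.
\end{proof}

\section{Ascending extensions of Kazhdan groups}\label{sec: B}

\subsection{The group $B$}

Put $n=2r+5$, and let
\[
P=\EL_n(R)\leq\GL_n(M_\nu(\K))=\GL_{n\nu}(\K).
\]
This group has property (T) by Theorem \ref{thm: quoted}. Let $t_j$ be the diagonal $n\times n$ matrix all of whose diagonal entries equal $x_j\eps_0+(1-\eps_0)\in\GL_\nu(\K)$. The elements $t_j$ commute with each other. We define
\[
B=\langle P,t_1,\dots,t_r\rangle\leq\GL_{n\nu}(\K).
\]

Regroup the $n\nu$ coordinates according to the idempotents $\eps_0$, $1-\eps_0-\eps_\infty$ and $\eps_\infty$. Every $g\in B$ then takes the form
\[
g=\begin{pmatrix}g_0&*&*\\0&*&*\\0&0&g_\infty\end{pmatrix},\qquad g_0\in x^{\chi(g)}\SL_n(O),\quad g_\infty\in\SL_n(O),
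\]
for a unique $\chi(g)=(\chi_1(g),\dots,\chi_r(g))\in\Z^r$, where $x^{\chi(g)}=\prod_jx_j^{\chi_j(g)}$. The map $\chi\colon B\to\Z^r$ is a homomorphism which vanishes on $P$ and sends $t_1,\dots,t_r$ to the standard basis.

For an $O$-submodule $M$ of $\K c$, let $U(M)=1+M_n(M)$. This is a group isomorphic to the additive group $M_n(M)$, and $U(M)U(M')=U(M+M')$. Conjugation by $g\in B$ replaces the upper right block $W$ of an element of $U(M)$ by $g_0Wg_\infty\inv$. Therefore
\begin{equation}\label{eq: conj}
g\,U(M)\,g\inv=U(x^{\chi(g)}M)\qquad\text{for all }g\in B.
\end{equation}

\begin{lemma}\label{lem: unipotent}
The group $P$ contains $1+M_n(J)$. In particular it contains each $U(C_j)$.
\end{lemma}

\begin{proof}
Since $J^2=0$, the map $W\mapsto1+W$ is a homomorphism on $M_n(J)$. Let $\lambda\in J$ and $i\neq k$. Then $1+\lambda E_{ki}\in P$. As $\eps_0\lambda=\lambda$ and $\lambda\eps_0=0$, we have
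\[
(1+\eps_0E_{ik})(1+\lambda E_{ki})(1-\eps_0E_{ik})=1+\lambda E_{ki}+\lambda E_{ii},
\]
so $1+\lambda E_{ii}\in P$ as well.
\end{proof}

Conjugation by $t_j$ acts on the entries of a matrix in $M_n(R)$ through the ring endomorphism of $R$ which is the identity on $R'$ and multiplication by $x_j$ on $J$. Hence $t_jPt_j\inv\leq P$. We put
\[
t=t_1\cdots t_r,\qquad P_k=t^{-k}Pt^k\quad(k\geq0),\qquad N=\bigcup_{k\geq0}P_k.
\]
The union is increasing. Since $t_jP_kt_j\inv\leq P_k$ and $t_j\inv P_kt_j\leq P_{k+1}$, the group $N$ is normal in $B$. It follows that $B=N\rtimes\langle t_1,\dots,t_r\rangle$ and $N=\ker\chi$.

\subsection{A faithful transitive amenable action}

\begin{proposition}\label{prop: B in A}
The action $B\curvearrowright B/P$ is amenable and faithful.
\end{proposition}

\begin{proof}
For amenability we follow Monod and Popa \cite{MP}. The point $t^{-k}P$ is fixed by $P_k$, so any weak* cluster point of the Dirac masses at these points is an $N$-invariant mean. As $B/N$ is abelian, Lemma \ref{lem: standard} provides a $B$-invariant mean.

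Let $Z$ be the core of $P$ in $B$. For every $k\geq0$ we have $Z\leq t^kPt^{-k}\subseteq M_n(R'\oplus\xi^kJ)$. By Proposition \ref{prop: row}(1), $Z\subseteq M_n(R')$. Thus every $g\in Z$ is block diagonal, of the form $\operatorname{diag}(g_0,g')$, with respect to the idempotents $\eps_0$ and $1-\eps_0$.

Fix $g\in Z$ and let $W\in M_n(J)$, viewed as an off-diagonal block of size $n\times n(\nu-1)$. By Lemma \ref{lem: unipotent}, the commutator
\[
g(1+W)g\inv(1+W)\inv=1+(g_0Wg'^{-1}-W)
\]
belongs to $Z$. It is therefore block diagonal, which means that $g_0W=Wg'$. By Proposition \ref{prop: row}(2) and linearity, this holds for every $n\times n(\nu-1)$ matrix $W$ over $\K$. Hence $g$ is a scalar matrix $\lambda I$. Since $g_0\in\SL_n(O)$, we have $\lambda\in O$ and $\lambda^n=1$. As $n$ is odd, $\lambda=1$.
\end{proof}

\subsection{Finite presentation}

\begin{proposition}\label{prop: B fp}
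The group $B$ is finitely presented.
\end{proposition}

\begin{proof}
By Lemma \ref{lem: kernel}, we can apply Lemma \ref{lem: EL fp} to $S$ with $l=r+1$. Since $n\geq r+5$, the group $\EL_n(S)$ is finitely presented.

Let $\theta_j$ be the $O$-algebra endomorphism of $S$ which multiplies each of $a_1,\dots,a_r$ by $x_j$ and fixes the other generators. It exists because the defining relations are homogeneous in $(a_1,\dots,a_r)$. It induces an endomorphism of $\EL_n(S)$, still denoted $\theta_j$, and $\rho(\theta_j(g))=t_j\rho(g)t_j\inv$ for all $g\in\EL_n(S)$. Consider
\[
\tilde B=\bigl\langle\,\EL_n(S),\tau_1,\dots,\tau_r\ \big|\ \tau_i\tau_j=\tau_j\tau_i,\quad\tau_jg\tau_j\inv=\theta_j(g)\text{ for }g\in\EL_n(S)\,\bigr\rangle.
\]
The last relations need only be imposed on generators, so $\tilde B$ is finitely presented. It maps onto $B$ by $g\mapsto\rho(g)$ and $\tau_j\mapsto t_j$. We show that this map is injective.

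We use multi-index notation. The elements $\tau^{-k}g\tau^l$ with $k,l\in\N^r$ and $g\in\EL_n(S)$ form a subgroup, because
\[
(\tau^{-k}g\tau^l)(\tau^{-k'}g'\tau^{l'})=\tau^{-k-k'}\,\theta^{k'}(g)\,\theta^l(g')\,\tau^{l+l'}.
\]
So every element of $\tilde B$ has this form. Suppose that $\tau^{-k}g\tau^l$ maps to $1$ in $B$. Applying $\chi$ gives $k=l$, and then $\rho(g)=1$. Hence $g=1+W$ with $W\in M_n(\ker\rho)$. By Lemma \ref{lem: kernel}, for large $m$ we have
\[
(\theta_1\cdots\theta_r)^m(g)=1+\xi^mW=1.
\]
Thus $g$ is conjugate to $1$ in $\tilde B$, and our element is trivial.
\end{proof}

\section{Amenable actions of subdirect products}\label{sec: H}

We now fix $d\geq2$ and put $\ell=2d-1$. Let $I_1,\dots,I_r$ be the subsets of $\{1,\dots,\ell\}$ with three elements, so that $r=\binom{\ell}{3}$. With $B$ the group of Section \ref{sec: B} for this value of $r$, we define
\[
H=\Bigl\{(g_1,\dots,g_\ell)\in B^\ell:\ \sum_{i\in I_j}\chi_j(g_i)=0\ \text{ for }j=1,\dots,r\Bigr\}.
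\]
This group contains $N^\ell$. For a subgroup $G\leq N$, we denote by $G^{(i)}\leq H$ its copy in the $i$-th factor.

\begin{lemma}\label{lem: pairs}
The projection of $H$ to any two factors of $B^\ell$ is onto. The group $H$ is finitely presented, and $\orb(H)\leq d$.
\end{lemma}

\begin{proof}
Suppose that two coordinates $g_i$ and $g_{i'}$ are prescribed. Each $I_j$ contains an index other than $i$ and $i'$. So for each $j$ we can choose the values of $\chi_j$ on the remaining coordinates in such a way that the $j$-th equation holds. All these values can be realized simultaneously, since $\chi\colon B\to\Z^r$ is onto. This proves the first assertion. Finite presentability follows from Proposition \ref{prop: B fp} and Theorem \ref{thm: VSP}.

By Proposition \ref{prop: B in A} and Lemma \ref{lem: standard}, each pair $\{i,i'\}$ now gives a transitive amenable action of $H$ on $B/P\times B/P$, whose kernel consists of the elements with $g_i=g_{i'}=1$. Cover $\{1,\dots,\ell\}$ by $d$ pairs. The disjoint union of the $d$ corresponding actions is faithful.
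\end{proof}

\subsection{The obstruction to faithfulness}

For $1\leq j\leq r$ and $k\in\Z$, let
\[
U_{j,k}=U(x_j^{-k}C_j).
\]
These abelian groups increase with $k$. Since $C_j$ is an $O_j$-module, multiplication by $x_i$ maps it onto itself for $i\neq j$. So \eqref{eq: conj} becomes
\begin{equation}\label{eq: shift}
g\,U_{j,k}\,g\inv=U_{j,\,k-\chi_j(g)}\qquad\text{for all }g\in B.
\end{equation}
In particular, Lemma \ref{lem: unipotent} gives $U_{j,k}=t^{-k}U_{j,0}t^k\leq P_k$ for $k\geq0$.

For $m\geq1$, let
\[
V_m=U(m\tilde Oc).
\]
This is a non-trivial subgroup of $N$, because $\tilde Oc\subseteq\bigcup_kx_j^{-k}C_j$. It is normal in $B$ by \eqref{eq: conj}, and $V_{mm'}\leq V_m\cap V_{m'}$.

\begin{proposition}\label{prop: key}
Let $H\curvearrowright X$ be a transitive amenable action. For all but at most two indices $i\in\{1,\dots,\ell\}$, there is $m\geq1$ such that $V_m^{(i)}$ acts trivially on $X$.
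\end{proposition}

\begin{proof}
It is enough to find such an index $i$ in each of the sets $I_j$. So we fix $j$. We also fix a point $o\in X$, and we let $L\leq H$ be its stabilizer.

\begin{claim}
There is $i\in I_j$ such that $L\cap U_{j,k}^{(i)}$ has finite index in $U_{j,k}^{(i)}$ for every $k\geq0$.
\end{claim}

\begin{cproof}
Let $k\geq0$. The subgroup $(P_k)^\ell\leq H$ has property (T) and preserves a mean on $X$, so it has a finite orbit by Lemma \ref{lem: standard}. By transitivity, this orbit contains a point $h\inv o$ with $h=(h_1,\dots,h_\ell)\in H$. Then $o$ has a finite orbit under $h(P_k)^\ell h\inv$.

Since $\sum_{i\in I_j}\chi_j(h_i)=0$, there is an index $i=i(k)\in I_j$ with $\chi_j(h_i)\leq0$. For this index, \eqref{eq: shift} gives
\[
U_{j,k}\leq U_{j,\,k-\chi_j(h_i)}=h_iU_{j,k}h_i\inv\leq h_iP_kh_i\inv.
\]
Hence $o$ has a finite orbit under $U_{j,k}^{(i(k))}$. Some $i\in I_j$ equals $i(k)$ for infinitely many $k$. As the groups $U_{j,k}$ increase with $k$, this index works for all $k$.
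\end{cproof}

Let $i$ be as in the claim, and let $m_k$ be the index of $L\cap U_{j,k}^{(i)}$ in the abelian group $U_{j,k}^{(i)}$. Then $L$ contains all the $m_k$-th powers in this group, that is,
\begin{equation}\label{eq: powers}
U(m_k\,x_j^{-k}C_j)^{(i)}\leq L\qquad\text{for all }k\geq0.
\end{equation}
We apply Proposition \ref{prop: row}(3) with $m=m_k$ and multiply by $m_0$. This yields
\[
m_0\,x_j^{-k}O_j\,c\ \subseteq\ m_0C_j+m_k\,x_j^{-k}C_j.
\]
Using \eqref{eq: powers} for $0$ and for $k$, we conclude that $U(m_0x_j^{-k}O_jc)^{(i)}\leq L$. The integer $m_0$ does not depend on $k$, so taking the union over $k$ gives $V_{m_0}^{(i)}\leq L$. This subgroup is normal in $H$ and the action is transitive, hence it acts trivially on $X$.
\end{proof}

\subsection{Proofs of Theorems \ref{thmA} and \ref{thmB}}

\begin{proof}[Proof of Theorem \ref{thmB}]
The group $H$ is infinite, and it is linear because the field $\K$ embeds into $\R$. By Lemma \ref{lem: pairs}, it is finitely presented and $\orb(H)\leq d$.

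Consider an $H$-action with at most $d-1$ orbits, all of them amenable. Each orbit has at most two exceptional indices in Proposition \ref{prop: key}, and $2(d-1)<\ell$. So some index $i$ is exceptional for no orbit. Let $m$ be the product of the integers which the proposition attaches to $i$ and to the various orbits. Then the non-trivial group $V_m^{(i)}$ acts trivially on every orbit, and the action is not faithful. Therefore $\orb(H)=d$.

The assertion on wreath products is now Proposition \ref{prop: wreath}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Take $d=2$. Then $\ell=3$, $r=1$, $\nu=9$ and $n=7$, so that $B\leq\GL_{63}(\R)$ and $H\leq\GL_{189}(\R)$. Let $\Gamma=(H\times H)\rtimes\Z/2\Z$, where $\Z/2\Z$ exchanges the two factors. This group is finitely presented and embeds into $\GL_{378}(\R)$. It belongs to $\Ac$ by Theorem \ref{thmB}. Its subgroup $H\times H$ has index two, and it does not belong to $\Ac$, by Theorem \ref{thmB} applied to the trivial group acting on two points.
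\end{proof}

\subsection{Proof of Corollary \ref{corC}}

Condition (2) implies condition (1), because $\Ac$ is closed under isomorphism and under passing to finite index overgroups \cite{GM}.

Assume (1). If $\Fc$ consists of all the subgroups of $F$, take $\Gamma=\Z\times F$. Otherwise, let $\Omega$ be the disjoint union of the coset spaces $F/D$, where $D$ ranges over the subgroups not in $\Fc$. Let $H$ be given by Theorem \ref{thmB} for $d=2$, and let $\pi$ be the projection of $\Gamma=H\wr_\Omega F$ onto $F$. The group $\Gamma$ is finitely presented and linear, since its finite index subgroup $H^\Omega$ is.

For $E\leq F$ we have $\pi\inv(E)=H\wr_\Omega E$. By Theorem \ref{thmB}, this group lies outside $\Ac$ exactly when $E$ fixes a point of $\Omega$, that is, when $E$ is contained in a conjugate of some $D\notin\Fc$. By (1), this happens if and only if $E\notin\Fc$.\qed

\end{document}
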